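\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lem}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\dQ}{\mathbb Q}
\newcommand{\dA}{\mathbb A}
\newcommand{\dG}{\mathbb G}
\newcommand{\Fl}{\mathbb F_\ell}
\newcommand{\fm}{\mathfrak m}
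\newcommand{\fa}{\mathfrak a}
\newcommand{\sfp}{\mathsf p}
\newcommand{\rH}{\mathrm H}
\newcommand{\ra}{\mathrm a}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\pD}[2]{{}^{#1}\cD^{#2}}
\newcommand{\pH}[1]{{}^{p}\rH^{#1}}
\newcommand{\Cond}[1]{\textup{(C$_{#1}$)}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[Perverse t-structures with arbitrary coefficients]{Perverse t-structures with arbitrary coefficients for higher Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Zheng attached a perverse t-structure to every perversity on a higher Artin stack, for torsion coefficients prime to the residue characteristics. We remove both restrictions on the coefficients and determine exactly which perversities survive. Smooth pullbacks are t-exact if and only if, along each specialization to a point whose characteristic is not invertible in the coefficients, the perversity increases by at most one plus the depth of an absolute integral closure. Over an excellent base this depth is the codimension, so the middle perversity is always allowed. We also prove an $\fm$-adic version, in which the optimal constant is smaller by one.
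\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A perverse t-structure on an Artin stack is glued from those of its smooth charts, and the gluing rests on the t-exactness of smooth pullback. For the middle perversity this exactness goes back to \cite{BBD}, and the gluing is due to Laszlo and Olsson \cite{LO}. Gabber \cite{Gab} constructed t-structures on schemes for very general perversity functions, and Liu and Zheng carried them over to higher Artin stacks in \cite[Theorem 0.2.1]{LZ}, now incorporated in \cite{LZ24}. On Artin stacks these constructions use Poincar\'e duality, and so they require torsion coefficients of order invertible on the stack. Outside that range, the exactness results known to us concern constructible $\Fl$-complexes in equal characteristic $\ell$ and the middle perversity, where a Riemann--Hilbert correspondence is available; see \cite[Lemma 5.2]{BBLSZ} and also \cite{Sta,Cas}.

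In this article, we allow an arbitrary stack and arbitrary coefficients. Poincar\'e duality and smooth base change then fail, and the theorem of Liu and Zheng becomes false for some perversities. We give a numerical condition that is necessary and sufficient for it to hold. No Noetherian or constructibility hypothesis is made, and mixed characteristic is included.

\subsection{A criterion for perverse t-structures}

Let $X$ be a higher Artin stack. A \emph{chart} of $X$ is a smooth morphism $u\colon U\to X$ from an affine scheme. A \emph{weak perversity function} on $U$ is a function $p\colon|U|\to\dZ\cup\{+\infty\}$ such that every set $\{p\ge n\}$ is open in the constructible topology. A \emph{perversity smooth evaluation} $\sfp$ on $X$ \cite[\S3.1]{LZ} is a family of weak perversity functions $\sfp_u$, one for each chart, such that
\begin{equation}\label{eq:evaluation}
\sfp_u(f(y))\le\sfp_{u\circ f}(y)\le\sfp_u(f(y))+2\dim\cO_{Y_{f(y)},y}
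\end{equation}
for every smooth morphism $f\colon Y\to U$ of affine schemes and every $y\in Y$. It induces an evaluation on every stack smooth over $X$.

The coefficients are given by a ringed diagram $\lambda=(\Xi,\Lambda)$, that is, an inverse system of commutative rings $\Lambda(\xi)$ indexed by a partially ordered set $\Xi$. A single ring is the basic case. For each chart, $\cD(U,\lambda)$ carries Gabber's t-structure for $\sfp_u$, recalled in \S\ref{ss:gabber}. We call a point of a scheme \emph{critical} for $\lambda$ if its residue characteristic is a prime that is not invertible in some $\Lambda(\xi)$.

For a finitely generated ideal $I$ of a ring $A$, put $\depth_I(A)=\inf\{i\mid\rH^i_I(A)\ne0\}$. If $A$ is local, let $\depth(A)$ be the supremum of $\depth_I(A)$ over the finitely generated proper ideals. For a point $x'$ of an affine scheme $U$, let $U^+_{x'}$ be the normalization of $\overline{\{x'\}}$ in an algebraic closure of $k(x')$. For a specialization $x$ of $x'$, put
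\[
d^+(x,x')=\min\{\depth(\cO_{U^+_{x'},z})\mid z\in U^+_{x'}\text{ lies over }x\}.
\]

\begin{definition}
Let $s\in\{0,1\}$. We say that $\sfp$ satisfies \Cond{s} for $\lambda$ if
\[
\sfp_u(x)\le\sfp_u(x')+d^+(x,x')+s
\]
for every chart $u\colon U\to X$, every critical point $x\in U$ and every generization $x'$ of $x$.
\end{definition}

\begin{theorem}[Perverse t-structure, \S\ref{ss:gluing}]\label{th:main}
Let $X$ be a higher Artin stack, $\sfp$ a perversity smooth evaluation on $X$, and $\lambda$ a ringed diagram. The following are equivalent.
\begin{enumerate}
\item For every higher Artin stack $Y$ smooth over $X$, there is a t-structure on $\cD(Y,\lambda)$ such that $u^*$ is t-exact for every chart $u$ of $Y$.
\item For every chart $U\to X$, pullback along $\dG_{\mathrm m,U}\to U$ is t-exact.
\item The evaluation $\sfp$ satisfies \Cond{1} for $\lambda$.
\end{enumerate}
When these hold, the t-structures in \textup{(1)} are unique, they are described by the stalk and costalk conditions on the charts of any one atlas, and pullback along every smooth morphism between stacks smooth over $X$ is t-exact.
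\end{theorem}

Under the hypotheses of \cite{LZ} there is no critical point, so (3) is vacuous and we recover the non-adic assertions of \cite[Theorem 0.2.1]{LZ}. Over an excellent base, the Cohen--Macaulay theorems of Hochster--Huneke \cite{HH} and Bhatt \cite{Bha} compute $d^+$ at critical points.

\begin{corollary}\label{co:excellent}
Suppose that $X$ is locally of finite type over an excellent scheme. Then $d^+(x,x')=\codim(x,x')$ whenever $x$ is critical. Hence the conditions of Theorem \ref{th:main} hold if and only if
\[
\sfp_u(x)\le\sfp_u(x')+\codim(x,x')+1
\]
for every chart, every critical point $x$ and every generization $x'$ of $x$. In particular, the middle perversity attached to a dimension function on the base satisfies \Cond{0} and \Cond{1} for every $\lambda$.
\end{corollary}

For instance, every higher Artin stack locally of finite type over $\dZ$ has a middle perverse t-structure with coefficients in $\dZ$ or in any $\dZ/n$, compatible with smooth pullback. On the other hand, the perversity ``twice the codimension'' on $\Spec\Fl$ satisfies \eqref{eq:evaluation}, but for coefficients $\Fl$ it violates \Cond{1} on the chart $\dA^2$. The codimension cannot replace $d^+$ in general: on the spectrum of a valuation ring of any rank, $d^+(x,x')=1$ for all $x\ne x'$.

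\subsection{Adic coefficients}

Following \cite{LZ}, put $\cD(X,\lambda)_\ra=\varprojlim_\xi\cD(X,\Lambda(\xi))$. The \emph{adic perverse t-structure} is the one whose part $\pD{\sfp}{\le0}(X,\lambda)_\ra$ consists of the systems $(K_\xi)$ such that every $K_\xi$ satisfies the stalk conditions on all charts. In the $\fm$-adic formalism, $\Lambda$ is a ring that is complete with respect to an ideal $\fm$ generated by a nonzerodivisor, and $\lambda$ is the system $\Lambda_\bullet$ of the rings $\Lambda_n=\Lambda/\fm^{n+1}$. We do not assume that $\Lambda/\fm$ is torsion.

\begin{theorem}[Adic perverse t-structure, \S\ref{ss:adic} and \S\ref{ss:examples}]\label{th:adic}
Let $X$ and $\sfp$ be as in Theorem \ref{th:main}, and let $(\Lambda,\fm)$ be as above.
\begin{enumerate}
\item If $\sfp$ satisfies \Cond{0} for $\Lambda$, then pullback along every smooth morphism between stacks smooth over $X$ is t-exact for the adic perverse t-structures on $\cD(-,\Lambda_\bullet)_\ra$.
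\item Assertion \textup{(1)} becomes false if \Cond{0} is replaced by \Cond{1}, already for $\Lambda=\dZ_\ell$. It also becomes false if $\Lambda_\bullet$ is replaced by an arbitrary ringed diagram, already for $\sfp=0$.
\end{enumerate}
\end{theorem}

Thus the constant in (1) is optimal, and (1) covers the middle perversity over an excellent base. Unlike Theorem \ref{th:main}, it is not an equivalence: we do not decide which of the evaluations satisfying \Cond{1} but not \Cond{0} have t-exact adic pullbacks. We also do not study whether the truncation functors preserve constructibility.

\subsection{Method of proof}

In \S\ref{s:devissage} we show that left t-exactness can be tested on direct images of geometric points. These are direct images of constant sheaves on absolute integral closures, whose usefulness as perverse objects was shown by Bhatt \cite[\S3]{Bha}. In \S\ref{s:purity} we bound the costalks of constant sheaves on a smooth scheme over such a base, and prove a matching nonvanishing statement. The idea of deducing \'etale semipurity from depth, through tilting and the Artin--Schreier sequence, is taken from \v{C}esnavi\v{c}ius and Scholze \cite{CS}. The summand $1$ in \Cond{1} is a relative counterpart of the extra degree of vanishing that they obtain for regular rings. We prove Theorem \ref{th:main} in \S\ref{s:stacks} and Theorem \ref{th:adic} in \S\ref{s:adic}.

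Higher Artin stacks and the $\infty$-categories $\cD(X,\lambda)$ are those of \cite{LZ,LZ24}. We only use that $\cD(-,\lambda)$ is the derived $\infty$-category of \'etale sheaves on affine schemes, and that $\cD(-,\lambda)$ and $\cD(-,\lambda)_\ra$ turn disjoint unions into products and satisfy smooth descent for $*$-pullback, for every $\lambda$ \cite[\S1.2]{LZ}. The letters $p,q$ denote perversities. The letter $\ell$ denotes any prime, \emph{possibly a residue characteristic}. We write $\RG_I(A)$ for the local cohomology complex of a ring $A$, and $\RG_I(A,M)$ for the \'etale cohomology of $\Spec A$ with support in $V(I)$ and coefficients in $M$. We put $\cD^{\ge+\infty}=0$.

\section{D\'evissage on schemes}\label{s:devissage}

In this chapter, we reduce estimates on the right half of Gabber's t-structure to a small class of sheaves. We recall the t-structure in \S\ref{ss:gabber} and carry out the reduction in \S\ref{ss:points}.

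\subsection{Gabber's t-structure}\label{ss:gabber}

Let $X$ be a quasi-compact separated scheme with a weak perversity function $p$. As the constructible topology is compact, $p$ is bounded below. For a complex $K$ bounded below, the \emph{costalk} $\RG_{\bar x}(K)$ is the cohomology of $K$ on the strict localization at $x$, with support in the closed point. Put
\begin{align*}
\pD{p}{\le0}(X,\lambda)&=\{K\in\cD(X,\lambda)\mid K_{\bar x}\in\cD^{\le p(x)}\text{ for all }x\},\\
\pD{p}{\ge0}(X,\lambda)&=\{K\in\cD^+(X,\lambda)\mid\RG_{\bar x}(K)\in\cD^{\ge p(x)}\text{ for all }x\}.
\end{align*}
This is an accessible t-structure by \cite{Gab} and \cite[Lemma 3.2.3]{LZ}. Objects of its heart are called \emph{perverse}. The stalk and costalk conditions only involve the complexes of abelian sheaves underlying the components $K_\xi$. For the rest of the chapter we work with a single ring $\Lambda$.

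\begin{definition}
A \emph{$p$-triple} $(V,Z,m)$ consists of a quasi-compact separated \'etale $X$-scheme $V$, a constructible closed subset $Z\subseteq V$, and an integer $m$ such that $p\ge m$ on the image of $Z$.
\end{definition}

\begin{lem}\label{le:triples}
A complex $K\in\cD^+(X,\Lambda)$ belongs to $\pD{p}{\ge0}$ if and only if $\RG_Z(V,K)\in\cD^{\ge m}$ for every $p$-triple $(V,Z,m)$.
\end{lem}

\begin{proof}
For a $p$-triple with structure map $j\colon V\to X$, the complex $j_!\Lambda_Z[-m]$ lies in $\pD{p}{\le0}$. This gives the necessity. Conversely, take $x\in X$ and an integer $m\le p(x)$. There are an affine open $V\subseteq X$ and a constructible closed subset $i\colon Z\to V$ with $x\in Z\subseteq\{p\ge m\}$. The hypothesis, applied to the affine \'etale $V$-schemes, gives $i^!K\in\cD^{\ge m}$. Since $V\setminus Z$ is quasi-compact, $i^!$ commutes with strict localization. Hence $\RG_{\bar x}(K)=\RG_{\bar x}(i^!K)\in\cD^{\ge m}$.
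\end{proof}

In particular, the objects of $\pD{p}{\ge0}$ are uniformly bounded below, and both halves of the t-structure are stable under filtered colimits.

\subsection{Reduction to geometric points}\label{ss:points}

Assume that $X$ is affine. For $x\in X$, let $\epsilon_x\colon\bar x\to X$ be the spectrum of an algebraic closure of $k(x)$. For a $\Lambda$-module $M$ and an affine \'etale $X$-scheme $W$, we have $(\epsilon_{x*}M)(W)=M^{W(\bar x)}$, where $W(\bar x)$ is the finite set of lifts of $\epsilon_x$. So $\epsilon_{x*}$ is exact and commutes with filtered colimits. If $p(x)$ is finite, then $\epsilon_{x*}M[-p(x)]\in\pD{p}{\ge0}$ by adjunction.

\begin{proposition}\label{pr:devissage}
Let $\Phi\colon\cD^+(X,\Lambda)\to\cD^+(\dZ)$ be an exact functor. Assume that $\Phi(\cD^{\ge0})\subseteq\cD^{\ge a_0}$ for some $a_0$, and that every $\rH^i\Phi$ commutes with filtered colimits of sheaves. Let $m$ be an integer such that $\Phi(\epsilon_{x*}M)\in\cD^{\ge m-p(x)}$ for every $\Lambda$-module $M$ and every $x$ with $p(x)$ finite. Then $\Phi(\pD{p}{\ge0})\subseteq\cD^{\ge m}$.
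\end{proposition}

\begin{proof}
After shifting $\Phi$ we may assume $m=0$. We have to show that $\rH^0\Phi(K)=0$ for $K\in\pD{p}{\ge1}$. For $b\in\dZ$, the set $C_b=\{p<b\}$ is closed in the constructible topology, and by hypothesis $\rH^{-b}\Phi(\epsilon_{x*}M)=0$ for $x\in C_b$.

\emph{Step 1. For every family of modules $(M_x)_{x\in C_b}$, the sheaf $G=\prod_{x\in C_b}\epsilon_{x*}M_x$ satisfies $\rH^{-b}\Phi(G)=0$.}

For $E\subseteq C_b$, let $G_E$ be the product of the factors indexed by $E$. Suppose that $c\in\rH^{-b}\Phi(G)$ is nonzero. The subsets $E$ such that $c$ has image zero in $\rH^{-b}\Phi(G_E)$ form a proper ideal of subsets of $C_b$. Choose an ultrafilter $\cU$ disjoint from this ideal. Then $c$ has nonzero image in $\rH^{-b}\Phi(G_\cU)$, where $G_\cU=\varinjlim_{E\in\cU}G_E$.

Let $\kappa$ and $M$ be the ultraproducts of the fields $k(\bar x)$ and of the modules $M_x$. The field $\kappa$ is algebraically closed. The image of $\Spec\kappa\to X$ is the limit $x_0$ of $\cU$ in the constructible topology, so $x_0\in C_b$. For $W$ affine and \'etale over $X$, the sets $W(\bar x)$ have bounded cardinality, and their ultraproduct is $W(\kappa)$ by finite presentation. Hence $G_\cU(W)=M^{W(\kappa)}$, that is, $G_\cU\simeq\epsilon_{x_0*}M$. This contradicts the hypothesis.

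Call a complex $L$ \emph{$b$-good} if $\rH^a(L)_{\bar x}=0$ for all $a\ge b$ and $x\in C_a$.

\emph{Step 2. For every $b$, every $L\in\cD^+(X,\Lambda)$ and every $c\in\rH^0\Phi(L)$, there is a morphism $L'\to L$ in $\cD^+(X,\Lambda)$ such that $L'$ is $b$-good and $c$ lifts to $\rH^0\Phi(L')$.}

If $b+a_0>0$, take $L'=\tau^{<b}L$. We continue by descending induction and assume the claim for $b+1$. For $x\in C_b$, embed $\rH^b(L)_{\bar x}$ in an injective module $M_x$. The sheaf $G$ of Step 1 is then injective, so we obtain a morphism $L\to G[-b]$ that is injective on the stalks of $\rH^b$ along $C_b$. By Step 1, $c$ lifts to the fiber $L_1$ of this morphism. By induction it lifts further along some $L_2\to L_1$ with $L_2$ being $(b+1)$-good. The composite $\phi\colon L_2\to L$ is zero on the stalks of $\rH^b$ along $C_b$.

Let $Q$ be the cofiber of $\phi$, and let $L'$ be the fiber of $L\to\tau^{\ge b}Q$. Then $\phi$ factors through $L'$, so $c$ lifts to $L'$. There are fiber sequences
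\[
L_2\to L'\to\tau^{<b}Q,\qquad L'\to L\to\tau^{\ge b}Q.
\]
They show that $\rH^a(L')=\rH^a(L_2)$ for $a>b$, and that $\rH^b(L')$ is the image of $\rH^b(\phi)$. Thus $L'$ is $b$-good.

Finally, apply Step 2 to $L=K\in\pD{p}{\ge1}$ and a lower bound $b$ of $p$. For such $b$, a $b$-good complex lies in $\pD{p}{\le0}$. So $L'\to K$ is zero and $c=0$.
\end{proof}

\begin{remark}\label{re:coefficients}
For given $x$ and $e$, the class of modules $M$ with $\Phi(\epsilon_{x*}M)\in\cD^{\ge e}$ is stable under filtered colimits, extensions and kernels of surjections. If $\Lambda$ is a field, it is therefore enough to test $M=\Lambda$. If $\Lambda$ is a subring of $\dQ$, it is enough to test $M=\dQ$ and $M=\Fl$ for $\ell\notin\Lambda^\times$. Indeed, these give all $\dQ$-vector spaces and all torsion modules, and a torsion-free module $M$ is the kernel of $M\otimes\dQ\to(M\otimes\dQ)/M$.
\end{remark}

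\section{Semipurity over absolute integral closures}\label{s:purity}

In this chapter, we estimate the local cohomology of constant sheaves on smooth schemes over an absolutely integrally closed domain. The result is stated in \S\ref{ss:statement}. We treat perfect rings in \S\ref{ss:perfect} and pass to mixed characteristic in \S\ref{ss:mixed}.

\subsection{Depth and semipurity}\label{ss:statement}

The number $\depth_I(A)$ depends only on the radical of $I$, and does not decrease when $I$ is enlarged. If $\varpi\in I$ is a nonzerodivisor, then
\begin{equation}\label{eq:depth}
\depth_I(A)=\depth_I(A/\varpi)+1.
\end{equation}
This follows from the long exact sequence, because every element of $\rH^i_I(A)$ is killed by a power of $\varpi$.

For a domain $B$, we denote by $B^+$ its integral closure in an algebraic closure of its fraction field. A domain $A$ is \emph{absolutely integrally closed} if $A=A^+$. Every connected affine \'etale $A$-scheme is then an open subscheme of $\Spec A$. So the local rings of $A$ are strictly Henselian, with algebraically closed residue fields, and a constant sheaf $M$ on $\Spec A$ is the derived direct image of its generic stalk (compare \cite[Proposition 3.10]{Bha}). In particular,
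\begin{equation}\label{eq:acyclic}
\RG_I(A,M)=0\quad\text{for }I\ne0.
\end{equation}

\begin{notation}\label{no:smooth}
Let $A$ be a strictly Henselian local ring with algebraically closed residue field $k$. Let $B$ be the strict Henselization of a smooth $A$-scheme at a point $y$ of the closed fiber, and put $\delta=\dim B/\fm_AB$. Let $t=(t_1,\dots,t_\delta)$ be elements of $B$ lifting a regular system of parameters of $B/\fm_AB$. As $k$ is perfect, $t$ is part of a system of \'etale coordinates over $A$. Thus $t$ is a regular sequence, and $\bar B=B/(t)$ is again a strict Henselization of a smooth $A$-scheme. As $I$ runs over the finitely generated proper ideals of $A$, the ideals $(I,t)$ are cofinal among the finitely generated proper ideals of $B$. If $A$ is a normal domain, then so are $B$ and $\bar B$.
\end{notation}

\begin{lem}\label{le:depth}
If $A$ is an absolutely integrally closed local domain, then $\depth(B^+)\le\depth(A)+\delta$.
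\end{lem}

\begin{proof}
The ring $B^+$ is local because $B$ is Henselian. The ring $\bar B$ is a filtered union of smooth $A$-algebras $S$ that are domains with nonempty closed fiber, and $\bar B^+$ is the union of the rings $S^+$. Each $S$ has an $A$-point. The quotient of $S^+$ by a prime over the kernel of this point is a domain integral over $A$, hence equals $A$. So $A\to S^+$ has a retraction, and $\rH^i_I(A)\to\rH^i_I(\bar B^+)$ is injective for every finitely generated $I\subseteq\fm_A$.

A prime of $B^+$ over $(t)$ gives a $B$-algebra map $B^+\to\bar B^+$. Hence $A\to\bar B^+$ factors through the Koszul complex $\Kos(t;B^+)$, placed in degrees $[-\delta,0]$. The cohomology of this complex is killed by $(t)$, so
\[
\RG_I(\Kos(t;B^+))\simeq\RG_{(I,t)}(B^+)\otimes_{B^+}\Kos(t;B^+).
\]
Therefore $\depth_I(A)\ge\depth_{(I,t)}(B^+)-\delta$. The lemma follows, since every finitely generated proper ideal of $B^+$ lies in the radical of some $(I,t)B^+$.
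\end{proof}

\begin{theorem}\label{th:purity}
In Notation \ref{no:smooth}, let $A$ be an absolutely integrally closed local domain. In \textup{(1)--(3)}, assume that $B$ is not a field.
\begin{enumerate}
\item We have $\RG_{\fm_B}(B,\dQ)=0$.
\item If $\ell\ne\chr k$, then $\RG_{\fm_B}(B,\Fl)$ lies in $\cD^{\ge2\delta}$, and it is zero unless $A$ is a field.
\item If $\ell=\chr k$, then $\RG_{\fm_B}(B,\Fl)\in\cD^{\ge\depth(A)+\delta+1}$.
\item Suppose that $\ell=\chr k$. If $I\subseteq\fm_A$ is a finitely generated ideal containing $\ell$ with $\gamma=\depth_I(A)$ finite, then $\rH^{\gamma+1}_I(A[T^{\pm1}],\Fl)\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of \textup{(1)} and \textup{(2)}]
A derived direct image along a morphism that factors through a proper principal open subset of $\Spec B$ has zero costalk at the closed point. As $B$ is a normal domain, the sheaf $\dQ$ is the derived direct image of its restriction to the generic point. This gives (1). In (2), smooth base change shows that $\Fl$ on $\Spec B$ is the derived direct image of its restriction to the generic fiber over $A$. This gives the vanishing when $A$ is not a field. When $A=k$, the assertion is purity for smooth pairs \cite[XVI]{SGA4}.
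\end{proof}

Assertions (3) and (4) are proved in \S\ref{ss:mixed}.

\subsection{Perfect base rings}\label{ss:perfect}

For an $\Fl$-algebra $C$ with Frobenius $F$ and a finitely generated ideal $J$, the Artin--Schreier sequence gives a fiber sequence
\begin{equation}\label{eq:AS}
\RG_J(C,\Fl)\to\RG_J(C)\xrightarrow{F-1}\RG_J(C).
\end{equation}

\begin{lem}\label{le:vanishing}
In Notation \ref{no:smooth}, let $A$ be a perfect $\Fl$-algebra. Let $I\subseteq\fm_A$ be finitely generated, let $\gamma$ be an integer with $0\le\gamma\le\depth_I(A)$, and put $J=(I,t)$. If $\delta=0$, assume that $\rH^\gamma_I(A,\Fl)=0$. Then
\[
\depth_J(B)\ge\gamma+\delta\quad\text{and}\quad\RG_J(B,\Fl)\in\cD^{\ge\gamma+\delta+1}.
\]
\end{lem}

\begin{proof}
The complex $\RG_{(t)}(B)$ is concentrated in degree $\delta$, and $E=\rH^\delta_{(t)}(B)$ is flat over $A$. So $\rH^i_J(B)=\rH^{i-\delta}_I(A)\otimes_AE$, which gives the first assertion. Put $N=\rH^\gamma_I(A)$. By \eqref{eq:AS}, it remains to show that an element $c\in N\otimes_AE$ with $Fc=c$ is zero.

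Suppose that $\delta>0$. Let $E_n\subseteq E$ be the $B$-submodule generated by the classes $t^{-a}$ with $a\in\dZ_{>0}^\delta$ and $|a|\le n$. Then $E_0=0$, the $E_n$ exhaust $E$, and $E_n/E_{n-1}$ is free over $\bar B$ on the $t^{-a}$ with $|a|=n$. By flatness, the modules $N\otimes_AE_n$ filter $N\otimes_AE$, with graded pieces $\bigoplus_{|a|=n}\rH^\gamma_I(\bar B)\,t^{-a}$. The Frobenius carries the $n$-th step into the $\ell n$-th step, and acts on the graded pieces by
\[
\sum_a c_at^{-a}\mapsto\sum_aF(c_a)t^{-\ell a}.
\]
The ring $\bar B$ is ind-\'etale over a polynomial ring over the perfect ring $A$. Hence $\bar B\to F_*\bar B$ splits as a map of modules, and $F$ is injective on $\rH^\gamma_I(\bar B)$. Thus, if $c\ne0$ first appears in step $n\ge1$, then $Fc$ first appears in step $\ell n$. So $Fc\ne c$.

Suppose that $\delta=0$, so that $E=B$. Then $c$ comes from an $F$-invariant element, again denoted by $c$, of $\rH^\gamma_I(S)$, where $\Spec S$ is an affine \'etale neighborhood of $y$. Choose a closed point $y_0$ of the closed fiber of $\Spec S$ in the closure of $y$, and lift it to an $A$-point $\sigma\colon S\to A$. The element $\sigma(c)$ lies in $N^{F=1}=\rH^\gamma_I(A,\Fl)=0$.

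The data $I,S,\sigma,c$ descend to data $I_0,S_0,\sigma_0,c_0$ over a finitely generated subring $A_0\subseteq A$, in such a way that $S_0$ is smooth over $A_0$, $Fc_0=c_0$ and $\sigma_0(c_0)=0$. Put $\fa=\ker\sigma_0$ and $N_0=\rH^\gamma_{I_0}(A_0)$, so that $c_0\in\fa(N_0\otimes_{A_0}S_0)$. Applying powers of $F$, we get $c_0\in\fa^n(N_0\otimes_{A_0}S_0)$ for all $n$. Choose a finitely generated submodule $N_1\subseteq N_0$ with $c_0\in N_1\otimes_{A_0}S_0$. Since $S_0/\fa^n$ is flat over $A_0$, we have $c_0\in\fa^n(N_1\otimes_{A_0}S_0)$ for all $n$. By Krull's intersection theorem, $c_0$ is killed by an element of $1+\fa$. That element does not vanish at $y_0$, so it is a unit in $B$. Hence $c$ is zero in $N\otimes_AB$.
\end{proof}

\begin{lem}\label{le:nonvanishing}
Let $A$ be a perfect $\Fl$-algebra, $I$ a finitely generated ideal, and $\nu$ a nonzero element of $\rH^\gamma_I(A)$. Then the boundary map of \eqref{eq:AS} sends $\nu T$ to a nonzero element of $\rH^{\gamma+1}_I(A[T^{\pm1}],\Fl)$.
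\end{lem}

\begin{proof}
Suppose that $\nu T=(F-1)\sum_a\nu_aT^a$ with $\nu_a\in\rH^\gamma_I(A)$ almost all zero. Comparing coefficients gives $\nu_{\ell^r}=-F^r\nu$ for all $r\ge0$. This is impossible, as $F$ is bijective on $\rH^\gamma_I(A)$.
\end{proof}

\subsection{Mixed characteristic}\label{ss:mixed}

We use the following result \cite[Theorem 2.2.7]{CS}. Let $C$ be a ring and $\varpi\in C$ an element with $\varpi^\ell\mid\ell$. Assume that $C$ is $\varpi$-Henselian, has bounded $\varpi^\infty$-torsion, and has perfectoid $\varpi$-adic completion. Put $C^\flat=\varprojlim_FC/\varpi$. Then $\RG_Z(C,\Fl)\simeq\RG_Z(C^\flat,\Fl)$ for every closed subset $Z$ of $\Spec C/\varpi$.

\begin{lem}\label{le:tilting}
Let $C$ be a ring with a nonzerodivisor $\varpi$ such that $\varpi^\ell=\ell$ and the $\ell$-th power map $C/\varpi\to C/\ell$ is bijective. Let $C'$ be a perfect $\Fl$-algebra with a nonzerodivisor $\varpi'$ and an isomorphism $C/\varpi\simeq C'/\varpi'$. Then $\RG_Z(C,\Fl)\simeq\RG_Z(C',\Fl)$ for every constructible closed subset $Z$ of $\Spec C/\varpi$.
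\end{lem}

\begin{proof}
By excision we may assume that $C$ is $\varpi$-Henselian. Its completion is perfectoid by \cite[Lemma 3.10]{BMS}, so the result above applies. The ring $C^\flat=\varprojlim_FC'/\varpi'$ is the $\varpi'$-adic completion of $C'$. The map $C'\to C^\flat$ induces an isomorphism on the local cohomology of the structure sheaf along $Z$, and we conclude by \eqref{eq:AS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:purity} \textup{(3)} and \textup{(4)}]
The complex $\RG_{\fm_B}(B,\Fl)$ is the derived limit of the complexes $\RG_J(B,\Fl)$ for $J=(I,t)$. So for (3) it suffices to fix an integer $\gamma$ with $0\le\gamma\le\depth(A)$ and to prove
\begin{equation}\label{eq:goal}
\RG_J(B,\Fl)\in\cD^{\ge e+1},\qquad e=\gamma+\delta,
\end{equation}
for all sufficiently large $I$. We may assume that $\depth_I(A)\ge\gamma$, that $\ell\in I$, and that $I\ne0$ unless $A$ is a field, in which case $\delta>0$. If $\ell=0$ in $A$, then $A$ is perfect. In this case \eqref{eq:goal} follows from Lemma \ref{le:vanishing} and \eqref{eq:acyclic}, and (4) follows from Lemma \ref{le:nonvanishing}.

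Suppose that $\ell\ne0$ in $A$, and choose $\varpi\in A$ with $\varpi^\ell=\ell$. In both (3) and (4) we may assume $\varpi\in I$. The $\ell$-th power map $A/\varpi\to A/\ell$ is surjective because $A$ contains $\ell$-th roots of all its elements, and injective because $A$ is normal. The tilt $A^\flat$ is perfect, and it is complete with respect to a nonzerodivisor $\varpi^\flat$ with $A^\flat/\varpi^\flat=A/\varpi$. In particular it is strictly Henselian with residue field $k$. Let $I^\flat\subseteq A^\flat$ be the preimage of $I/\varpi$. By \eqref{eq:depth}, Lemma \ref{le:tilting} and \eqref{eq:acyclic}, we have
\[
\depth_{I^\flat}(A^\flat)=\depth_I(A),\qquad\RG_{I^\flat}(A^\flat,\Fl)=0.
\]

For (4), apply Lemma \ref{le:tilting} to $A[T^{\pm1/\ell^\infty}]$ and $A^\flat[T^{\pm1/\ell^\infty}]$. Perfection does not change \'etale cohomology, so Lemma \ref{le:nonvanishing} gives
\[
\varinjlim_r\rH^{\gamma+1}_I(A[T^{\pm1/\ell^r}],\Fl)\simeq\rH^{\gamma+1}_{I^\flat}(A^\flat[T^{\pm1}],\Fl)\ne0.
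\]
All the $A$-algebras $A[T^{\pm1/\ell^r}]$ are isomorphic to $A[T^{\pm1}]$, and (4) follows.

For (3), choose invertible \'etale coordinates, so that $B$ is the strict Henselization of $A[T_1^{\pm1},\dots,T_n^{\pm1}]$ at a point of the closed fiber. Let $B'$ be the strict Henselization of $A^\flat[T_1^{\pm1},\dots,T_n^{\pm1}]$ at the same point, so that $B'/\varpi^\flat=B/\varpi$. Let $B_\infty$ and $B'_\infty$ be obtained from $B$ and $B'$ by base change along $T_i\mapsto T_i$ to the rings of Laurent polynomials in the $T_i^{1/\ell^\infty}$. They are ind-\'etale over these rings, so they satisfy the hypotheses of Lemma \ref{le:tilting}, and $B'_\infty$ is the perfection of $B'$. Lemma \ref{le:vanishing} applies to $A^\flat\to B'$, with $t$ replaced by a lift of $t$ modulo $\varpi$. Together with \eqref{eq:depth} and \eqref{eq:AS}, it gives
\begin{equation}\label{eq:upstairs}
\RG_J(B_\infty,\Fl)\in\cD^{\ge e+1},\qquad\RG_J(B/\varpi,\Fl)\in\cD^{\ge e-1}.
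\end{equation}

It remains to descend along the integral morphism $h\colon\Spec B_\infty\to\Spec B$. Let $j$ be the inclusion of $\Spec B[1/\ell]$ in $\Spec B$. Since $h$ is a universal homeomorphism over $V(\varpi)$, the sheaf $h_*\Fl$ restricts to $\Fl$ there. So \eqref{eq:upstairs} gives
\[
\RG_J(B,j_!j^*h_*\Fl)\in\cD^{\ge e},
\]
and there are exact sequences with the same third term
\[
0\to\Fl\to h_*\Fl\to Q\to0,\qquad0\to j_!\Fl\to j_!j^*h_*\Fl\to Q\to0.
\]
Over $\Spec B[1/\ell]$, the morphism $h$ is a limit of finite \'etale torsors under $\ell$-groups, because $A$ contains all roots of unity. Representations of a finite $\ell$-group over $\Fl$ are unipotent. Hence $Q$ is a filtered colimit of finite successive extensions of $j_!\Fl$.

Suppose that $\RG_J(B,j_!\Fl)\ne0$, and let $a$ be the lowest degree of its cohomology. Then $\RG_J(B,Q)\in\cD^{\ge a}$. By the second sequence, $\rH^a_J(B,j_!\Fl)$ injects into $\rH^a_J(B,j_!j^*h_*\Fl)$, so $a\ge e$. In all cases, therefore, $\RG_J(B,Q)\in\cD^{\ge e}$. The first sequence and \eqref{eq:upstairs} now give \eqref{eq:goal}.
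\end{proof}

\section{Perverse t-structures on stacks}\label{s:stacks}

In this chapter, we prove Theorem \ref{th:main} and Corollary \ref{co:excellent}. We study smooth morphisms of charts in \S\ref{ss:charts} and glue in \S\ref{ss:gluing}. We fix $X$, $\sfp$ and $\lambda$ as in the theorem. Let $R\subseteq\dQ$ be the ring obtained from $\dZ$ by inverting the primes that are invertible in every $\Lambda(\xi)$. Then each $\Lambda(\xi)$ is an $R$-algebra, and $R$ has the same critical points as $\lambda$.

\subsection{Smooth pullback between charts}\label{ss:charts}

Let $u\colon U\to X$ be a chart and $f\colon Y\to U$ a smooth morphism of affine schemes. Put $p=\sfp_u$ and $q=\sfp_{u\circ f}$. Given $x'\in U$ with $p(x')$ finite, we denote base change along $U^+_{x'}\to U$ by a tilde, and let $\pi\colon\widetilde Y\to Y$ be the projection. The sheaf $\epsilon_{x'*}M$ is the direct image of the constant sheaf $M$ on $U^+_{x'}$. Direct images along integral morphisms are exact and commute with base change, so
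\begin{equation}\label{eq:test}
f^*\epsilon_{x'*}M\simeq\pi_*M.
\end{equation}
The generic points of $\widetilde Y$ map to generic points of the fiber $Y_{x'}$, at which $q=p(x')$ by \eqref{eq:evaluation}.

Let $w\in\widetilde Y$ have images $y\in Y$ and $z\in U^+_{x'}$. The local ring $A$ of $U^+_{x'}$ at $z$ and the strict Henselization $B$ of $\widetilde Y$ at $w$ are as in Theorem \ref{th:purity}. As $k(z)$ is algebraic over $k(f(y))$, we have $\delta=\dim\cO_{Y_{f(y)},y}$.

\begin{lem}\label{le:costalk}
Assume \Cond{s}. If $w$ is not a generic point of $\widetilde Y$, and $y$ is critical of characteristic $\ell$, then $\RG_{\bar w}(\Fl)\in\cD^{\ge q(y)-p(x')+1-s}$.
\end{lem}

\begin{proof}
Let $y'\in Y$ be the image of the generic point of $\Spec B$. It is a generization of $y$ with $q(y')=p(x')$. The domain $B_0=\cO_{\widetilde Y,w}$ is a localization of an integral extension of the coordinate ring of $\overline{\{y'\}}$. The localization of $B_0^+\subseteq B^+$ at $B_0^+\cap\fm_{B^+}$ is strictly Henselian, so it contains $B$; being normal, it equals $B^+$. Thus $B^+$ is the local ring of $Y^+_{y'}$ at a point over $y$. By \Cond{s} for the chart $Y$ and Lemma \ref{le:depth},
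\[
q(y)-p(x')-s\le d^+(y,y')\le\depth(B^+)\le\depth(A)+\delta.
\]
Now apply Theorem \ref{th:purity} (3).
\end{proof}

\begin{proposition}\label{pr:sufficient}
If \Cond{1} holds, then $f^*\colon\cD(U,\lambda)\to\cD(Y,\lambda)$ is t-exact.
\end{proposition}

\begin{proof}
The stalk conditions are preserved because $q\ge p\circ f$. For the costalk conditions we may replace $\lambda$ by $R$. Let $(V,Z,m)$ be a $q$-triple. The functor $\Phi=\RG_Z(V,f^*-)$ satisfies the general assumptions of Proposition \ref{pr:devissage}. By that proposition, Lemma \ref{le:triples}, Remark \ref{re:coefficients} and \eqref{eq:test}, it suffices to show that
\[
\RG_{\widetilde Z}(\widetilde V,M)\in\cD^{\ge m-p(x')}
\]
for every $x'$ with $p(x')$ finite, and for $M=\dQ$ or $M=\Fl$ with $\ell\notin R^\times$. By Lemma \ref{le:triples} for the function $q\circ\pi-p(x')$ on $\widetilde Y$, it suffices in turn to show that $\RG_{\bar w}(M)\in\cD^{\ge q(y)-p(x')}$ for every $w\in\widetilde Y$.

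If $w$ is a generic point, then $q(y)=p(x')$ and this is clear. Otherwise $B$ is not a field. For $M=\dQ$ the costalk vanishes by Theorem \ref{th:purity} (1). For $M=\Fl$ with $\ell\ne\chr k(y)$, Theorem \ref{th:purity} (2) shows that it vanishes unless $f(y)=x'$. In the latter case it lies in $\cD^{\ge2\delta}$, and $2\delta\ge q(y)-p(x')$ by \eqref{eq:evaluation}. The case $\ell=\chr k(y)$ is Lemma \ref{le:costalk}.
\end{proof}

\begin{proposition}\label{pr:necessary}
If pullback along $\dG_{\mathrm m,U}\to U$ is t-exact for every chart $U$ of $X$, then \Cond{1} holds.
\end{proposition}

\begin{proof}
Suppose that the inequality fails for a critical point $x\in U$ of characteristic $\ell$ and a generization $x'$. Then $p(x')$ and $\gamma=d^+(x,x')$ are finite, and $p(x)\ge m$, where $m=p(x')+\gamma+2$. Let $A$ be a local ring of $U^+_{x'}$ over $x$ of depth $\gamma$. After shrinking $U$, there is a finitely generated ideal $I_0$ of $\cO(U)$ with $x\in V(I_0)\subseteq\{p\ge m\}$. Take $Y=\dG_{\mathrm m,U}$, and let $i\colon Z\to Y$ be the preimage of $V(I_0)$. Then $q\ge m$ on $Z$.

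The $\lambda$-module $M=\Lambda/\ell$ has a component that is a nonzero $\Fl$-vector space. By hypothesis, $f^*\epsilon_{x'*}M[-p(x')]\in\pD{q}{\ge0}$. By Lemma \ref{le:triples} and \eqref{eq:test}, it follows that
\[
\pi_*\tilde\imath^{\,!}\Fl\simeq i^!\pi_*\Fl\in\cD^{\ge\gamma+2}.
\]
Direct images along integral morphisms are exact and conservative, so $\tilde\imath^{\,!}\Fl\in\cD^{\ge\gamma+2}$. As $\widetilde Z$ is constructible, the same holds after localization to $\Spec A[T^{\pm1}]$. Hence $\RG_I(A[T^{\pm1}],\Fl)\in\cD^{\ge\gamma+2}$ for every finitely generated ideal $I$ of $A$ containing $I_0$. We can choose such an $I\subseteq\fm_A$ with $\ell\in I$ and $\depth_I(A)=\gamma$. This contradicts Theorem \ref{th:purity} (4).
\end{proof}

\subsection{Gluing}\label{ss:gluing}

The next lemma isolates the descent argument of \cite[Proposition 3.2.4]{LZ}.

\begin{lem}\label{le:gluing}
Let $\cE$ be $\cD(-,\lambda)$ or $\cD(-,\lambda)_\ra$. Suppose that $\cE(U)$ is given a t-structure for every chart $U$ of $X$, and that pullbacks along smooth morphisms of charts are t-exact. Then for every stack $Y$ smooth over $X$, there is a unique t-structure on $\cE(Y)$ for which the pullbacks to all charts of $Y$ are t-exact. Its two halves are detected on the charts of any atlas, and pullbacks along smooth morphisms between such stacks are t-exact.
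\end{lem}

\begin{proof}
A jointly conservative family of t-exact functors detects both halves of a t-structure. This gives the uniqueness and the last two assertions for all stacks on which such a t-structure exists. It exists on affine schemes, hence on their disjoint unions.

Let $Y_0\to Y$ be a smooth surjection from a disjoint union of affine schemes, with \v{C}ech nerve $Y_\bullet$. Assume that the t-structure exists on every $Y_n$ and on $U\times_YY_0$ for every chart $U$ of $Y$. By descent, $\cE(Y)$ is the limit of the $\cE(Y_n)$ along the pullbacks by the face maps. These maps are smooth, so the pullbacks are t-exact, and the limit inherits a t-structure defined termwise. For a chart $U$ of $Y$, the functor $\cE(Y)\to\cE(U\times_YY_0)$ is t-exact, and $\cE(U)\to\cE(U\times_YY_0)$ is t-exact and conservative. Hence $\cE(Y)\to\cE(U)$ is t-exact.

This proves the existence first for separated schemes, and then for $k$-Artin stacks by induction on $k$.
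\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Assume (1), and take for $Y$ a chart $U$. The identity is a chart of $U$, so the t-structure in (1) is Gabber's. This gives (2). Proposition \ref{pr:necessary} shows that (2) implies (3). Proposition \ref{pr:sufficient} and Lemma \ref{le:gluing} show that (3) implies (1) and the final assertions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:excellent}]
Let $x$ have characteristic $\ell>0$. The local ring $S$ of $\overline{\{x'\}}$ at $x$ is an excellent domain of dimension $d=\codim(x,x')$. Every system of parameters of $S/\ell$ is a regular sequence on $S^+/\ell$. This is the main theorem of \cite{HH} if $\ell=0$ in $S$, and \cite[Theorem 1.1]{Bha} otherwise. So some system of parameters of $S$ is regular on $S^+$. In the localization of $S^+$ at any maximal ideal, it is a regular sequence of length $d$ generating an ideal whose radical is the maximal ideal. Hence $d^+(x,x')=d$. For the middle perversity we have $\sfp_u(x)=\sfp_u(x')+\codim(x,x')$, which gives the last assertion.
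\end{proof}

\section{The \texorpdfstring{$\fm$}{m}-adic case}\label{s:adic}

In this chapter, we prove Theorem \ref{th:adic}. The argument of \cite[Lemma 3.3.1]{LZ} uses the left adjoint of smooth pullback supplied by Poincar\'e duality. In \S\ref{ss:intersections} we prove a substitute: under \Cond{0}, smooth pullback preserves intersections of perverse subobjects. We deduce the adic exactness in \S\ref{ss:adic} and give two counterexamples in \S\ref{ss:examples}.

\subsection{Intersections of perverse subobjects}\label{ss:intersections}

Let $\lambda$ be a single ring $\Lambda$. We keep the notation $R$, $f\colon Y\to U$, $p$ and $q$ of \S\ref{s:stacks}, and we assume \Cond{0}.

Call a $q$-triple $(V,Z,m)$ \emph{connected} if it is equipped with a factorization of $V\to U$ through a smooth surjection $g\colon V\to W$ with geometrically connected fibers, where $W$ is affine and \'etale over $U$. For every $q$-triple, $V$ has an \'etale covering on whose members the induced triples are connected. Indeed, every component of a geometric fiber of $V\to U$ meets a section defined over some affine \'etale $W\to U$. The union of the components of the fibers of $V\times_UW\to W$ that meet this section is open and quasi-compact \cite[9.7.12, 15.6.5]{EGA}.

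For a connected triple, put $Z_W=W\setminus g(V\setminus Z)$. Then $g^{-1}(Z_W)\subseteq Z$. Since $q=p\circ f$ at the generic points of the fibers, $(W,Z_W,m)$ is a $p$-triple. Pullback gives a natural morphism
\[
\rho\colon\RG_{Z_W}(W,K)\to\RG_Z(V,f^*K).
\]

\begin{lem}\label{le:rho}
For $K\in\pD{p}{\ge0}(U,R)$, the map $\rH^m(\rho)$ is injective. It is bijective in each of the following cases:
\begin{enumerate}
\item $K\in\pD{p}{\ge0}(U,\dQ)$;
\item $K\in\pD{p}{\ge0}(U,\Fl)$ with $\ell\notin R^\times$, and all points of $Z$ have characteristic $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Psi(K)$ be the cofiber of $\rho$. We apply Proposition \ref{pr:devissage} to $\Psi$, with coefficients $R$, $\dQ$ or $\Fl$. Put $e=m-p(x')$. We need $\Psi(\epsilon_{x'*}M)\in\cD^{\ge e}$ in general. In cases (1) and (2), we need $\Psi(\epsilon_{x'*}M)\in\cD^{\ge e+1}$ for $M=\dQ$ and $M=\Fl$, respectively.

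For $K=\epsilon_{x'*}M$, the source of $\rho$ is $M^{Z_W(\bar x')}$ in degree $0$, and the target is $\RG_{\widetilde Z}(\widetilde V,M)$. The connected components of the normal scheme $\widetilde V$ are irreducible and correspond to the elements of $W(\bar x')$. Those contained in $\widetilde Z$ correspond to the elements of $Z_W(\bar x')$. So $\rH^0(\rho)$ is bijective and $\Psi(\epsilon_{x'*}M)\in\cD^{\ge1}$. This settles the case $e\le0$.

If $e>0$, then $q>p(x')$ on $Z$, so $\widetilde Z$ contains no generic point of $\widetilde V$. Thus the source of $\rho$ is zero. The target lies in $\cD^{\ge e}$ by Proposition \ref{pr:sufficient}. In cases (1) and (2), the costalks of $M$ along $\widetilde Z$ lie in $\cD^{\ge e+1}$, by Theorem \ref{th:purity} (1) and by Lemma \ref{le:costalk} with $s=0$. We conclude by Lemma \ref{le:triples}, applied to the function on $\widetilde V$ equal to $e+1$ on $\widetilde Z$ and to $0$ elsewhere.
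\end{proof}

The intersection of subobjects $P_\alpha$ of a perverse object $P$ is the kernel of $P\to\pH{0}(\prod_\alpha P/P_\alpha)$. It is preserved by every t-exact functor that commutes with products, such as restriction of scalars and restriction to an open subscheme.

\begin{proposition}\label{pr:intersections}
Under \Cond{0}, the functor $f^*$ commutes with arbitrary intersections of perverse subobjects.
\end{proposition}

\begin{proof}
We may assume $\Lambda=R$. After dividing by the intersection, we have subobjects $P_\alpha\subseteq P$ with $\bigcap P_\alpha=0$, and we must show that $S=\bigcap f^*P_\alpha$ is zero. By Lemma \ref{le:triples}, a perverse object on $Y$ is zero if $\rH^m_Z(V,-)$ vanishes on it for all $q$-triples. These groups form a sheaf in $V$, as the lower ones vanish. So it is enough to consider connected triples.

We first claim that an element $c\in\rH^m_Z(V,S)\subseteq\rH^m_Z(V,f^*P)$ of the form $\rho(c')$ is zero. Indeed, $c$ has image zero in every $\rH^m_Z(V,f^*(P/P_\alpha))$. By the injectivity in Lemma \ref{le:rho}, $c'$ has image zero in every $\rH^m_{Z_W}(W,P/P_\alpha)$. Now $c'$ is a morphism $\pH{0}(j_!R_{Z_W}[-m])\to P$, where $j\colon W\to U$. It factors through every $P_\alpha$, so it is zero. This proves the claim.

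By Lemma \ref{le:rho} (1) for $P\otimes\dQ$, the cokernel of $\rH^m(\rho)$ for $P$ is torsion. By the claim, $\rH^m_Z(V,S)$ is torsion for every connected triple. So it suffices to show that $S[\ell]=\bigcap f^*(P_\alpha[\ell])$ vanishes for every prime $\ell\notin R^\times$. The object $P[\ell]=\pH{0}\,\mathrm R\mathcal H\mathrm{om}_R(\Fl,P)$ is naturally perverse with coefficients in $\Fl$, and likewise for $P_\alpha$. We may therefore assume that $P$ and the $P_\alpha$ have coefficients in $\Fl$.

Over $U[1/\ell]$, Poincar\'e duality \cite[XVIII]{SGA4} identifies $f^*$ locally with a shift and twist of the right adjoint $f^!$. There $f^*$ commutes with products of perverse objects, so $S$ vanishes on $Y[1/\ell]$. Hence $\rH^m_Z(V,S)$ is unchanged when $Z$ is replaced by its intersection with $V(\ell)$. After this replacement $\rH^m(\rho)$ is bijective by Lemma \ref{le:rho} (2), and the claim gives $\rH^m_Z(V,S)=0$.
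\end{proof}

\subsection{Adic perverse t-structures}\label{ss:adic}

Let $(\Lambda,\fm)$ be as in Theorem \ref{th:adic}, with $\fm=(\mu)$. For an affine scheme $U$, let $\cD_\fm(U)\subseteq\cD(U,\Lambda)$ be the full subcategory of complexes $K$ with $K[1/\mu]=0$. We write $K/\mu$ for the cofiber of $\mu$ on $K$. The following is a form of the equivalence between torsion and complete complexes, for which see \cite{DG}.

\begin{lem}\label{le:torsion}
The functor $K\mapsto(K\otimes^{\mathrm L}_\Lambda\Lambda_n)_n$ induces an equivalence $\cD_\fm(U)\simeq\cD(U,\Lambda_\bullet)_\ra$, compatible with pullback.
\end{lem}

\begin{proof}
On all of $\cD(U,\Lambda)$, this functor has the right adjoint $(K_n)\mapsto\varprojlim K_n$. There are fiber sequences $K_0[1]\to K_n\otimes^{\mathrm L}_\Lambda\Lambda_0\to K_0$, compatible in $n$. The transition maps on the first terms are zero, because they are zero on $\mathrm{Tor}_1^\Lambda(\Lambda_n,\Lambda_0)$. As $\Lambda_0$ is a perfect complex of $\Lambda$-modules, we get $(\varprojlim K_n)\otimes^{\mathrm L}_\Lambda\Lambda_0\simeq K_0$. Reduction from $\Lambda_n$ to $\Lambda_0$ is conservative, so the counit is an equivalence.

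Thus $\cD(U,\Lambda_\bullet)_\ra$ is the quotient of $\cD(U,\Lambda)$ by the complexes on which $\mu$ is invertible. The category $\cD_\fm(U)$ is left orthogonal to these complexes and contains the fiber of $K\to K[1/\mu]$ for every $K$. So it maps by an equivalence onto the quotient.
\end{proof}

Let $p$ be a weak perversity function on $U$. Since $K\mapsto K[1/\mu]$ is t-exact, the perverse truncations preserve $\cD_\fm(U)$. Call a perverse object \emph{divisible} if $\mu$ is an epimorphism on it, and \emph{reduced} if it has no nonzero divisible subobject.

\begin{lem}\label{le:reduced}
An object $K$ of $\cD_\fm(U)$ corresponds to an object of $\pD{p}{\ge0}(U,\Lambda_\bullet)_\ra$ if and only if $K\in\pD{p}{\ge0}(U,\Lambda)$ and $\pH{0}K$ is reduced.
\end{lem}

\begin{proof}
An object $L\in\cD_\fm(U)$ corresponds to an object of $\pD{p}{\le-1}(U,\Lambda_\bullet)_\ra$ if and only if $L/\mu\in\pD{p}{\le-1}$. This forces $L\in\pD{p}{\le0}$, as one sees on stalks: a nonzero $\mu$-power torsion module has nonzero $\mu$-torsion. For $L\in\pD{p}{\le0}$, the object $\pH{0}(L/\mu)$ is the cokernel of $\mu$ on $\pH{0}L$. So the objects $L$ in question are those of $\pD{p}{\le0}\cap\cD_\fm(U)$ with $\pH{0}L$ divisible.

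If $K$ is right orthogonal to them, then ${}^p\tau^{\le-1}K=0$. For $K\in\pD{p}{\ge0}$ and $L$ as above, we have $\Hom(L,K)=\Hom(\pH{0}L,\pH{0}K)$. The lemma follows, as quotients of divisible objects are divisible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:adic} \textup{(1)}]
By Lemma \ref{le:gluing}, it suffices to treat a smooth morphism $f\colon Y\to U$ of charts. Indeed, the glued t-structure has the prescribed part in degrees $\le0$. The stalk conditions are clearly preserved. By Proposition \ref{pr:sufficient} and Lemma \ref{le:reduced}, it remains to show that $f^*$ preserves reduced objects.

For a perverse object $P$, put $P_0=P$, $P_{\alpha+1}=\mu P_\alpha$, and $P_\alpha=\bigcap_{\beta<\alpha}P_\beta$ for limit ordinals $\alpha$. The heart of an accessible t-structure is presentable, so this chain becomes stationary. Its final value is the largest divisible subobject of $P$. By exactness and Proposition \ref{pr:intersections}, we have $(f^*P)_\alpha=f^*(P_\alpha)$ for all $\alpha$. Hence $f^*P$ is reduced if $P$ is.
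\end{proof}

\subsection{Two counterexamples}\label{ss:examples}

The following examples prove Theorem \ref{th:adic} (2). Let $k$ be an algebraically closed field of characteristic $\ell$.

\begin{example}\label{ex:boundary}
Let $X=\Spec k[t]$ and $(\Lambda,\fm)=(\dZ_\ell,(\ell))$. Let $p$ be equal to $2$ at the origin and to $0$ elsewhere, and put $\sfp_u=p\circ u$. Since $d^+(x,x')\ge1$ for $x\ne x'$, condition \Cond{1} holds. We construct a reduced perverse object $P\in\cD_\fm(X)$ whose pullback along $f\colon Y=\dG_{\mathrm m,X}\to X$ is not reduced. By Lemma \ref{le:reduced}, the adic pullback is then not t-exact.

Choose distinct points $a_1,a_2,\dots\in k^\times$. Put $\Pi=\prod_n\epsilon_{a_n*}(\dZ/\ell^n)$, and let $P=\bigcup_r\Pi[\ell^r]$ be its torsion subsheaf. Every product of skyscraper sheaves at the $a_n$ agrees with the derived product, and so is perverse. Both $P$ and $\Pi/P$ are filtered colimits of such products. Hence $P$ is a perverse subobject of $\Pi$. A divisible object has no nonzero map to any factor of $\Pi$, so $P$ is reduced.

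Let $\cO$ be the strict Henselization of $X$ at the origin, with generic point $\eta$, and put $D=\dQ_\ell/\dZ_\ell$. The sections $(\ell^{n-r})_{n\ge r}$, for $r\ge1$, define a map $D\to P$ on $\Spec\cO$ that is injective on the stalk at $\bar\eta$. As $D$ is an injective group, the adjunction map $D\to\epsilon_{\eta*}D$ factors through it. Let $Z\subseteq Y$ be the fiber over the origin. By excision and \eqref{eq:test}, we obtain maps
\[
\rH^2_{(t)}(\cO[T^{\pm1}],D)\xrightarrow{\alpha}\rH^2_Z(Y,f^*P)\to\rH^2_{(t)}(\cO^+[T^{\pm1}],D)
\]
whose composite is the pullback. The first group is divisible, because $\rH^3_{(t)}(\cO[T^{\pm1}],\Fl)=0$ by \eqref{eq:AS}. The Artin--Schreier class of $t^{-1}T$ is nonzero in $\rH^2_{(t)}(\cO^+[T^{\pm1}],\Fl)$ by Lemma \ref{le:nonvanishing}. It stays nonzero with coefficients in $D$, because $\rH^1_{(t)}(\cO^+[T^{\pm1}],D)=0$ by normality. Thus the image $E$ of $\alpha$ is a nonzero divisible torsion group.

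Since $f^*P$ is perverse, $\RG_Z(Y,f^*P)\in\cD^{\ge2}$. So the inclusion of $E$ gives a nonzero morphism $E_Z[-2]\to f^*P$. Its source is perverse and divisible, so $f^*P$ is not reduced.
\end{example}

\begin{remark}
The object $P$ above is reduced while its generic stalk is not, and this part of the example does not depend on the characteristic of $k$. So passing to a strict localization is not t-exact on nonconstructible adic complexes. For this reason we do not attempt to extend the adic costalk description stated in \cite[Proposition 3.3.2 (2)]{LZ}.
\end{remark}

\begin{example}
We use the known fact that coproducts of derived complete modules need not be exact; see \cite{Pos}. Put $S=\Fl[[a,b,c]]$ and $S_n=S/(a^n,b^n,c^n)$ for $n\ge1$, and let $\lambda=(S_n)_n$. Take $X=\Spec k$, $\sfp=0$, and $f\colon Y=\dA^1_k\to X$. The proof of Lemma \ref{le:torsion}, with Koszul complexes in place of the cofiber of $\mu$, identifies $\cD(X,\lambda)_\ra$ through $\varprojlim$ with the derived complete complexes of $S$-modules. By Nakayama's lemma, the adic t-structure is the usual one. Thus $M=\prod_nS_n$ lies in its heart.

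The complex $\mathrm{RHom}(\lambda_Y,f^*M)$ in $\cD(Y,\lambda)_\ra$ is the derived completion of $M\otimes_{\Fl}\RG(Y,\Fl)$. As $\rH^1(Y,\Fl)$ is infinite-dimensional, this complex has the direct summand $N^\wedge[-1]$, where $N=\bigoplus_nS_n$ and $N^\wedge$ is the derived completion. Derived completion is the functor $\mathrm{RHom}_S(E,-)[3]$, where $E=\varinjlim S_n$ with transition maps given by multiplication by $abc$. Since $M$ is derived complete,
\[
\rH^{-2}(N^\wedge)\simeq\rH^{-3}((M/N)^\wedge)=\Hom_S(E,M/N).
\]
This group is nonzero: sending an element of $S_n$ to the sequence of its images in the $S_r$, $r\ge n$, embeds $E$ in $M/N$. Hence $\Hom(\lambda_Y[1],f^*M)\ne0$. As $\lambda_Y[1]\in\pD{\sfp}{\le-1}(Y,\lambda)_\ra$, the adic pullback along $f$ is not t-exact.
\end{example}

\end{document}
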